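\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}

\title{Load Thresholds for Cuckoo Filters and for\\ Cuckoo Hashing with Simple Tabulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cuckoo filter of Fan, Andersen, Kaminsky and Mitzenmacher (2014) gives each object one of $F$ fingerprints and two out of $n$ buckets of size $\ell$. The second bucket is computed from the first bucket and the fingerprint. In experiments the filter fills up as if the two buckets were independent. Eppstein (2016) analysed a simplified variant with large buckets and left the original filter open.

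We determine the limiting success probability of the original filter for all $\ell\ge2$ and all $F$. It is $0$ above the load threshold of fully random cuckoo hashing and $e^{-\Lambda}$ below it, where $\Lambda$ is an explicit constant times $n/F^{2\ell}$. For instance, buckets of size $4$ support every load below $98.03\%$ as soon as fingerprints have $\frac18\log_2 n+\omega(1)$ bits. We also show that simple tabulation hashing attains the fully random thresholds of $k$-ary cuckoo hashing, with blocks or with overlapping windows, on every key set. We build on the approach via weighted hypergraphs and their local limits used by Walzer (2017). The main new step shows that, below the threshold, the distribution of neighbourhoods of logarithmic radius already rules out all large obstructions.
\end{abstract}

\section{Introduction}

In \textbf{generalised cuckoo hashing} \cite{PR,FPSS,DW}, a table offers $n$ buckets of $\ell$ cells each. Every object $x$ from a set $X$ of $m=cn$ objects needs a cell of its own in one of $k$ buckets $h_1(x),\dots,h_k(x)$. We call such an assignment a \emph{placement} and $c$ the \emph{density}. There are two common layouts.
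\begin{itemize}
\item With \textbf{blocks} \cite{DW}, the buckets are disjoint. There are $\ell n$ cells and the load is $c/\ell$.
\item With \textbf{windows} \cite{LP}, bucket $u$ is the interval $[u,u+\ell)$ in a cyclic table of $n$ cells. The load is $c$.
\end{itemize}
For fully random hash values, there is a \emph{threshold} density $c^*$. A placement exists with high probability (whp, meaning with probability $1-o(1)$ as $n\to\infty$) if $c<c^*$, and whp none exists if $c>c^*$. This paper is about two important ways of choosing buckets that are far from fully random. In both, $n$ is a power of two and $\oplus$ is bitwise exclusive or.
\begin{itemize}
\item A \textbf{cuckoo filter} \cite{FAKM} uses $k=2$ blocks per object and stores only a fingerprint $f(x)\in[F]$. To be able to move a fingerprint without knowing $x$, it sets
\[ h_2(x)=h_1(x)\oplus\psi(f(x)) \]
for an \emph{offset function} $\psi$. The values $h_1(x)$ and $f(x)$ are modelled as fully random. Since $F$ is typically far smaller than $n$, only a tiny fraction of all pairs of buckets can occur.
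\item In \textbf{simple tabulation hashing} (see \cite{PT}), an object is a key $x=(x_1,\dots,x_d)\in\Sigma^d$ with $d$ constant, and
\[ h_i(x)=Z_i[1,x_1]\oplus\dots\oplus Z_i[d,x_d] \]
for tables $Z_1,\dots,Z_k$ with independent uniform entries from $\{0,\dots,n-1\}$. These functions are very fast, but for $d\ge2$ they are not even $4$-wise independent.
\end{itemize}

\subsection{Previous Work on Thresholds}

The fully random thresholds for blocks were found in \cite{CSW,FR} for $k=2$, in \cite{DGMMPR,FP,FM} for $\ell=1$, and in \cite{FKP,Lel} in general. Walzer \cite{Wal} found those for windows, using a theorem of Leconte, Lelarge and Massouli\'e \cite{LLM}. The thresholds for blocks persist under double hashing. Leconte \cite{Lec} proved this up to $o(n)$ unplaced objects, and Mitzenmacher, Panagiotou and Walzer \cite{MPW} removed the error term. There, objects are independent and any two buckets of one object form an essentially uniform pair. Tabulation lacks the first property and the filter lacks the second.

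Fan et al.\ \cite{FAKM} observed that a cuckoo filter fails if $2\ell+1$ objects receive the same two buckets, so that fingerprints need $\Omega(\log(n)/\ell)$ bits. Their positive results are experimental. Eppstein \cite{Epp} treated the simplified filter $\psi(f)=f$, which falls apart into small fully random tables. He obtained load $1-\delta-\delta^2$ and failure probability $O(m^{-s})$ for sufficiently large $\ell\ge 1+\ln(1/\delta)/(1-\ln 2)$ and fingerprints of more than $(s+1)\log_2(m)/\ell$ bits. The original filter, with random $\psi$, has no such decomposition, and he posed its analysis as an open problem. We know of no later solution.

P\u{a}tra\c{s}cu and Thorup \cite{PT} proved that simple tabulation works for standard cuckoo hashing ($k=2$, $\ell=1$), where the load is below $\frac12$. Eppstein \cite{Epp} points to the missing extension to blocks. Later work on simple tabulation with several choices \cite{DKRT16,AKT} bounds the maximum load of greedy allocation and does not give thresholds. Aum\"uller, Dietzfelbinger and Woelfel \cite{ADW} treat $k\ge3$ at low loads for a related hash class and leave good space utilisation open. One can avoid the issue by splitting the table \cite{DR} or by simulating full randomness in linear extra space \cite{PP}, but this changes the data structure.

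\subsection{Our Contribution}

We settle both cases. In each theorem, $c^*$ is the fully random threshold for the same $k$, $\ell$ and layout.

\begin{mainA}
Fix $\ell\ge2$ and $c>0$, and let $F=F(n)\ge1$. Let $\psi$ be a uniformly random function from $[F]$ to $\{0,\dots,n-1\}$ or to $\{1,\dots,n-1\}$, or else an arbitrary injection into $\{1,\dots,n-1\}$. Put
\[ \Lambda=\frac{c\,(2c)^{2\ell}}{(2\ell+1)!}\cdot\frac{n}{F^{2\ell}} .\]
For the cuckoo filter with $cn$ objects,
\begin{enumerate}[(i)]
\item if $c>c^*$, then whp no placement exists, and
\item if $c<c^*$, then a placement exists with probability $e^{-\Lambda}+o(1)$.
\end{enumerate}
\end{mainA}

So below $c^*$ the obstruction noticed by Fan et al.\ is the only one, and $\frac1{2\ell}\log_2 n+\omega(1)$ fingerprint bits are necessary and sufficient for success whp. Table~\ref{tab} gives some values.

\begin{mainB}
Fix $k\ge2$ and $\ell\ge1$ with $(k,\ell)\ne(2,1)$, a layout, $d\ge1$ and $c>0$. Let $X\subseteq\Sigma^d$ be any set of $cn$ keys, hashed by simple tabulation.
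\begin{enumerate}[(i)]
\item If $c>c^*$, then whp no placement exists.
\item If $c<c^*$, then a placement exists with probability $1-n^{-\Omega(1)}$.
\end{enumerate}
The bounds are uniform in $\Sigma$ and $X$.
\end{mainB}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$\ell$ & load threshold $c^*/\ell$ & $\Lambda F^{2\ell}/n$ at $c=c^*$ & bits for $\Lambda\le10^{-3}$ at $n=2^{30}$\\
\midrule
2 & 0.89701 & 2.48 & 11\\
3 & 0.95915 & 20.7 & 8\\
4 & 0.98037 & 155 & 6\\
\bottomrule
\end{tabular}
\caption{Constants in Main Theorem A. The last column merely evaluates the asymptotic formula at $c=c^*$, with $F=2^b-1$ for $b$ bits.}
\label{tab}
\end{table}

\subsection{Methods}

We start from the strategy of \cite{Wal}, which extends that of Lelarge \cite{Lel}. The problem is recast as one about a locally tree-like weighted hypergraph. The limiting tree determines how many objects can be placed, up to $o(n)$. A separate first moment argument excludes violations of Hall's condition on fewer than $\delta n$ vertices, for some constant $\delta>0$, and this closes the gap.

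The last step is not available to us. In the simplified filter with $F=o(n)$, \emph{every} minimal violation has size $o(n)$. With tabulation there may be only $O(n^{1/d}\log n)$ random bits, too few for a union bound over exponentially many sets. We therefore get much more out of the limiting tree: it excludes all minimal violations on more than $n^{\rho}$ vertices, for any constant $\rho>0$. To this end we balance loads by a local rule whose sensitivity to the deletion of an edge does not grow with its radius. A large subtree can be cut into independent pieces by deleting few edges, so it is extremely unlikely to be overloaded.

Several ingredients have earlier sources. Balanced loads on local limits were studied by Hajek \cite{Haj} and by Anantharam and Salez \cite{AS}. Our rule is a multiplicative weights update, as used for densest subgraphs in \cite{BGM}. The union bound over subtrees is in the spirit of greedy lattice animals \cite{CGGK} and of Beck's shattering argument \cite{Beck}. For tabulation we borrow the distinction between frequent and rare characters from \cite{PT} and a counting lemma from \cite{DKRT15}.

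Section~\ref{sec:outline} lays out the whole argument. The proofs are in Sections~\ref{sec:rule}--\ref{sec:gap}.

\subsection{Further Discussion}

Section~\ref{sec:related} records consequences for windowed filters and for other tabulation schemes. All our results concern the existence of a placement. An exhaustive search for augmenting paths finds one whenever it exists; we make no claim about random walk insertion.

\section{Definitions and Notation}

Throughout, $k\ge2$ and $\ell\ge1$ with $(k,\ell)\neq(2,1)$ are constants, and windows are considered only for $\ell\ge2$. We treat $m=cn$ as an integer, assume that $n$ is large, and write $y_+=\max(y,0)$. The letter $C$ denotes constants that do not depend on $n$.

The \textbf{hypergraph} $H=H_n$ of a scheme has vertex set $\Z_n$. For each $x\in X$ it has an \emph{ordinary edge} $e_x=(h_1(x),\dots,h_k(x))$ of weight $1$, whose \emph{entries} need not be distinct. For windows we follow \cite{Wal} and add a \emph{helper edge} $(u,u+1)$ of weight $w=\ell-1$ for each $u\in\Z_n$. For blocks there are no helper edges and we put $w=0$.

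For a vertex set $S$, let $\eta(S)$ be the total weight of the edges with all entries in $S$. The degree $\deg v$ is the total weight of the edges at $v$, with repeated entries counted repeatedly. Two vertices are adjacent if they lie in a common edge. Distances and connected vertex sets refer to this adjacency, while \emph{ring distance} refers to the cycle $\Z_n$. The \emph{ball} $B(v,r)$ is rooted at $v$ and consists of all edges containing a vertex at distance less than $r$ from $v$, together with their vertices. A \emph{tree} is a hypergraph whose incidence graph is a tree. A \emph{subtree} $U$ is a connected sub-hypergraph of a tree, and $|U|$ is its number of vertices. A rooted hypergraph \emph{embeds} in a rooted tree if it is isomorphic to a subtree, respecting the root and the two types of edges.

To treat all \textbf{filters} at once, we call a scheme with $k=2$ \emph{$D$-diffuse} if the edges $e_x$ are independent, both $h_1(x)$ and $h_2(x)$ are uniform, and for all $u,v$
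\[
\Pr[e_x=(u,v)]\le\begin{cases}1/(nD)&\text{if the buckets $u$ and $v$ are disjoint,}\\ 1/(nD^2)&\text{if they share a cell.}\end{cases}
\]
A cuckoo filter with injective non-zero offsets is $F$-diffuse.

The fully random case enters through the following result.\footnote{Some of the cited papers forbid repeated entries and repeated edges. As remarked in \cite{Wal}, the thresholds are the same.}

\begin{theorem}[\cite{CSW,FR,DGMMPR,FP,FM,FKP,Lel} for blocks, \cite{Wal} for windows]\label{thm:known}
For each $k$, $\ell$ and layout there is $c^*>0$ such that, if all $h_i(x)$ are independent and uniform, whp a placement exists for fixed $c<c^*$ and whp none exists for fixed $c>c^*$.
\end{theorem}

\section{Outline of the Proof}\label{sec:outline}

\paragraph{Step 1: Witnesses.}
A \emph{witness} is a vertex set $S$ with $\eta(S)>\ell|S|$. A placement exists if and only if every edge of $H$ can split its weight into integer shares among its entries so that no vertex receives more than $\ell$. This is obvious for blocks. For windows it is \cite[Proposition~1]{Wal}, which holds for arbitrary hash values. Hall's theorem now gives:

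\begin{proposition}\label{prop:hall}
A placement exists if and only if $H$ has no witness.
\end{proposition}

An inclusion-minimal witness $S$ is connected by the edges inside it, since $\eta$ is additive over components. Suppose it has $t<n$ vertices. Its components with respect to the helper edges alone are called \emph{segments}; for blocks these are single vertices. Let there be $a$ segments, and let $Y$ be the set of objects whose edges lie in $S$. Then
\begin{equation}\label{eq:wit}
|Y|>\ell t-w(t-a)\ge\ell a,\qquad\text{and each segment meets at least $\ell+1$ edges $e_y$ with $y\in Y$.}
\end{equation}
The first claim holds because $S$ contains $t-a$ helper edges. For the second, removing a segment of size $t'$ from $S$ must lower $\eta$ by more than $\ell t'$, and helper edges account for only $w(t'-1)$ of this.

\paragraph{Step 2: A local balancing rule.}
Let $\Delta\ge\ell$ be an integer and put $R=\Delta^4$. Let $g(y)=y$ for $y>\Delta$ and $g(y)=0$ otherwise. The next proposition concerns locally finite hypergraphs whose edges have between $2$ and $k$ entries and weights in $\{1,\dots,\ell\}$. It is proved in Section~\ref{sec:rule}.

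\begin{proposition}\label{prop:rule}
For each $\Delta$ one can define \emph{loads} $\lambda_v=\lambda_v(H)\in[0,\deg v]$ with the following properties.
\begin{enumerate}[(L1)]
\item The load $\lambda_v$ depends only on $B(v,R+1)$, and $\sum_{v\in S}\lambda_v\ge\eta(S)$ for every finite $S$.
\item If $H'$ arises from $H$ by deleting edges, then $\lambda_v(H')\le\lambda_v(H)$ for all $v$. If the deleted edges have total weight $q<\infty$, then
\[ \sum_v\big(\lambda_v(H)-\lambda_v(H')\big)\le q+\sum_v\big(g(\deg_Hv)-g(\deg_{H'}v)\big).\]
\item If $H$ has $n$ vertices, $0\le\theta\le\ell$, and $\eta(S)\le\theta|S|$ for all $S$, then
\[ \sum_v(\lambda_v-\theta)_+\le2\sum_vg(\deg v)+kn/\Delta .\]
\end{enumerate}
\end{proposition}

It is essential that the coefficient of $q$ in (L2) does not depend on $\Delta$.

\paragraph{Step 3: The limiting tree.}
The random tree $T_c$ grows from a root $\circ$. Each vertex independently receives $\Po(kc)$ ordinary child edges, each with $k-1$ new vertices. For windows, each vertex also receives helper child edges, each with one new vertex, until it lies in two helper edges. In the fully random hypergraph, the ball of any fixed radius around a vertex converges in distribution to the corresponding ball of $T_c$ (see \cite{Lel} and \cite[Proposition~3]{Wal}). In Section~\ref{sec:tree} we show:

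\begin{proposition}\label{prop:tree}\
\begin{enumerate}[(i)]
\item For $c<c^*$ there is $\theta<\ell$ such that for all $\zeta>0$ and $A\ge1$ some $\Delta$ has the following property. For every $N\ge1$, with probability at least $1-4e^{-AN}$, all finite subtrees $U\ni\circ$ of $T_c$ with $|U|\ge N$ satisfy $\sum_{v\in U}(\lambda_v(T_c)-\theta)_+\le\zeta|U|$.
\item For $c>c^*$ there is $\eps>0$ such that for each fixed $c'\ge c$, as $\Delta\to\infty$,
\[ \E\min(\lambda_\circ(T_{c'}),\ell)\le c'+w-\eps+O(1/\Delta).\]
\end{enumerate}
\end{proposition}

Because $A$ is arbitrary, $N$ can be a tiny multiple of $\ln n$ and still give an error probability below $1/n$.

\paragraph{Step 4: No large witnesses.}
Call a sequence $(H_n)$ of density $c$ \emph{tame} if for all $c'>c$ and $\sigma\in(0,1)$ there are constants $\kappa>0$ and $K$ such that the following hold, with $L=\lfloor\kappa\ln n\rfloor$.
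\begin{enumerate}[(T1)]
\item For each $j$, the moments $\E(\deg v)^j$ are bounded uniformly in $n$ and $v$.
\item For each vertex $v$, one can couple $H_n$ with $T_{c'}$ so that the following holds with probability $1-O(n^{\sigma-1})$, uniformly in $v$. One can delete at most $K$ edges from $B(v,L)$, without changing any distance from $v$, so that the result embeds in $T_{c'}$.
\item For fixed $j$ and $r$ and independent uniform vertices $v_1,\dots,v_j$, there is a coupling with $j$ independent copies of $T_{c'}$ under which whp each $B(v_i,r)$ embeds in the $i$-th copy.
\end{enumerate}
By (T1), for every constant $\sigma>0$ all degrees are at most $n^\sigma$ with probability $1-O(1/n)$. The next two propositions are proved in Sections~\ref{sec:back} and~\ref{sec:tame}.

\begin{proposition}\label{prop:local}
Let $(H_n)$ be tame.
\begin{enumerate}[(i)]
\item If $c<c^*$ and $\sigma\in(0,1)$, then with probability $1-O(n^{-\sigma})$ no minimal witness has more than $n^{4\sigma}$ vertices.
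\item If $c>c^*$, then whp there is a witness.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:tame}
The hypergraphs of $D$-diffuse schemes with $D\ge n^{1/(2\ell+1)}$ are tame, and so are those of simple tabulation.
\end{proposition}

\paragraph{Step 5: No small witnesses.}
The remaining witnesses are small enough to be counted. Section~\ref{sec:gap} proves the following lemmas and derives the main theorems.

\begin{lemma}\label{lem:smallfilter}
Consider a $D$-diffuse scheme with $D=\omega(n^{1/(2\ell+1)})$. There is $\rho>0$ such that whp every minimal witness with at most $n^\rho$ vertices is a pair of buckets shared by at least $2\ell+1$ objects.
\end{lemma}

\begin{lemma}\label{lem:smalltab}
For simple tabulation there is $\rho>0$ such that, with probability $1-O(n^{-1/3})$, there is no witness with at most $n^\rho$ vertices.
\end{lemma}

\section{A Local Balancing Rule}\label{sec:rule}

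Call a vertex \emph{crowded} if its degree exceeds $\Delta$. Suppose the uncrowded vertices carry potentials $\varphi_v\in\mathbb R$. Let each edge split its weight among its uncrowded entries $v$, if it has any, in proportion to $e^{-\varphi_v/\Delta}$. Write $\inn_v(\varphi)$ for the total that $v$ receives. We define
\[ \varphi^0=0,\qquad\varphi^{t+1}=\varphi^t+\inn(\varphi^t),\qquad
\lambda_v=\begin{cases}\varphi^R_v/R&\text{if $v$ is uncrowded,}\\ \deg v&\text{if $v$ is crowded.}\end{cases}\]
Clearly $0\le\lambda_v\le\deg v$.

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
\textbf{(L1).} By induction, $\varphi_v^t$ depends only on $B(v,t+1)$. An edge inside $S$ with an uncrowded entry gives its whole weight to $S$ in every round. Any other edge inside $S$ is counted in the degree of a crowded vertex of $S$.

\textbf{(L2).} The map $\varphi\mapsto\varphi+\inn(\varphi)$ is monotone. Indeed, $\inn_v$ is non-decreasing in $\varphi_u$ for $u\ne v$. If $p_e$ is the fraction of edge $e$ that goes to $v$, then
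\[ \frac{\partial\,\inn_v}{\partial\varphi_v}=-\frac1\Delta\sum_{e\ni v}\mathrm{weight}(e)\,p_e(1-p_e)\ge-1 .\]
Let $v$ be uncrowded in $H$. At equal potentials $v$ receives at least as much in $H$ as in $H'$, because in $H$ it has at least as many edges and no additional uncrowded competitors in any of them. By induction, $\varphi^t_v(H')\le\varphi^t_v(H)$ for all such $v$. If $v$ is crowded in $H$, then $\lambda_v(H')\le\deg_Hv=\lambda_v(H)$.

For finite $H$ with vertex set $V$ and crowded set $V_\Delta$ we have
\[ \sum_v\lambda_v=\eta(V)-\eta(V_\Delta)+\sum_vg(\deg v).\]
Deleting edges cannot increase $\eta(V_\Delta)$, which gives the inequality. For infinite $H$ only finitely many loads change, and by (L1) we may pass to a large finite sub-hypergraph.

\textbf{(L3).} Delete all edges at crowded vertices. By (L2) the loads drop by at most $2\sum_vg(\deg v)$ in total. So it suffices to prove the bound $kn/\Delta$ when no vertex is crowded. The total edge weight is then at most $n\Delta/2$.

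Fix $t$, and let $u_v=(\varphi^t_v-\theta t)_+$ and $\Phi_t=\sum_vu_v^2$. Since $|\inn_v-\theta|\le\Delta$,
\[ \Phi_{t+1}\le\Phi_t+2\sum_vu_v\big(\inn_v(\varphi^t)-\theta\big)+n\Delta^2 .\]
Suppose the potential of an entry exceeds the least potential in its edge by $z$. Then the entry receives a fraction of at most $e^{-z/\Delta}$, and its $u$-value exceeds the least one in the edge by at most $z$. As $ze^{-z/\Delta}\le\Delta$,
\[ \sum_vu_v\inn_v(\varphi^t)\le\sum_e\mathrm{weight}(e)\big(\min_{v\in e}u_v+k\Delta\big)\le\int_0^\infty\eta(\{v:u_v>s\})\,ds+\frac{kn\Delta^2}2 .\]
The integral is at most $\theta\sum_vu_v$ by assumption. Hence $\Phi_R\le R(k+1)n\Delta^2$. By the Cauchy--Schwarz inequality, $\sum_v(\lambda_v-\theta)_+\le\sqrt{n\Phi_R}/R\le kn/\Delta$.
\end{proof}

\section{Loads on the Limiting Tree}\label{sec:tree}

We first show that Theorem~\ref{thm:known} holds with some room to spare. The first half of the proof is a variant of \cite[Lemma~1]{Wal}.

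\begin{lemma}\label{lem:room}
For $c\neq c^*$ there is $\eps>0$ such that whp the fully random hypergraph satisfies the following. If $c<c^*$, then $\eta(S)\le(\ell-\eps)|S|$ for all $S$. If $c>c^*$, then $\eta(S)\ge\ell|S|+\eps n$ for some $S$.
\end{lemma}

\begin{proof}
We claim that for each density $c$ there is $\delta\in(0,1)$ such that whp $\eta(S)\le(\ell-\frac14)|S|$ whenever $|S|\le\delta n$. For an integer $j\ge t/2$, a given set of size $t$ contains $j$ or more ordinary edges with probability at most
\[ \binom mj(t/n)^{kj}\le\big(2ec\,(t/n)^{k-1}\big)^j .\]
For blocks there are at most $(en/t)^t$ sets. A counterexample needs $j=\lceil(\ell-\frac14)t\rceil$ ordinary edges, and $(k-1)(\ell-\frac14)\ge\frac32$. For windows there are at most $\binom na2^t\le(n/t)^a(2e)^t$ sets with $a\le t$ segments, and a counterexample needs $j=\lceil\frac34t+a\rceil$ ordinary edges. In both cases size $t$ contributes at most $(C\sqrt{t/n})^t$. For small $\delta$ the sum over $1\le t\le\delta n$ is $o(1)$.

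Now take densities $c_1<c_2$, let $\delta$ belong to $c_1$, and put $\eps=\min(\frac14,\frac12(c_2-c_1)\delta^k)$. Select a set $S$ with $|S|\ge\delta n$ by looking at the first $c_1n$ edges only. Whp the other $(c_2-c_1)n$ edges raise $\eta(S)$ by at least $\eps n$. If $c<c^*$, use $c_1=c<c_2<c^*$. A set with $\eta(S)>(\ell-\eps)|S|$ would be large by the claim and would become a witness, contrary to Theorem~\ref{thm:known}. If $c>c^*$, use $c^*<c_1<c_2=c$, and let $S$ be a witness at density $c_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
In the fully random hypergraph, $\E g(\deg v)\le\E(\deg v)^2/\Delta=O(1/\Delta)$. For fixed $\Delta$, the expectation of any bounded function of $\lambda_v$ converges to its value on the limiting tree, by (L1).

\textbf{(ii).} The set $S$ from Lemma~\ref{lem:room} exists at density $c'\ge c$ with the same $\eps$. By (L2), applied to the deletion of all edges, and by (L1),
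\[ \sum_v\min(\lambda_v,\ell)\le\sum_v\lambda_v-\sum_{v\in S}(\lambda_v-\ell)\le(c'+w)n+\sum_vg(\deg v)-\eps n .\]
Divide by $n$, take expectations and let $n\to\infty$.

\textbf{(i).} Lemma~\ref{lem:room} and (L3) give $\E\min(1,(\lambda_\circ(T_c)-\ell+\eps)_+)=O(1/\Delta)$. With $\theta=\ell-\eps/2$ we obtain
\begin{equation}\label{eq:root}
\Pr[\lambda_\circ(T_c)>\theta]\to0\qquad(\Delta\to\infty).
\end{equation}
Let $\xi=\zeta/5$. We show that a subtree with exactly $N$ vertices violates the claim with probability at most $2e^{-AN}$. Summing over the sizes then completes the proof. All subtrees $U$ below contain $\circ$ and have $N$ vertices.

\emph{Large degrees.} Let $P_v\sim\Po(kc)$ be the number of ordinary child edges of $v$, so $\deg v\le P_v+2\ell$. A subtree is specified by choosing, for each of its vertices in breadth-first order, one of at most $2^{P_v+2}$ sets of child edges. Each vertex brings a fresh variable $P_v$. So for $P\sim\Po(kc)$ and any function $G\ge0$,
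\begin{equation}\label{eq:animals}
\E\sum_U\prod_{v\in U}G(P_v)\le\big(\E[2^{P+2}G(P)]\big)^N .
\end{equation}
In particular, the expected number of subtrees is at most $C_0^N$, where $C_0=\E2^{P+2}$. Let $g_0$ be defined like $g$ but with a cutoff $\Delta_0$, and take
\[ G(P)=\exp\big(\xi^{-1}(A+\ln(2C_0))\,g_0(P+2\ell)\big).\]
By dominated convergence we can fix $\Delta_0$ so that $\E[2^{P+2}G(P)]\le2C_0$. By \eqref{eq:animals} and Markov's inequality, with probability at least $1-e^{-AN}$ every $U$ satisfies
\begin{equation}\label{eq:deg}
\sum_{v\in U}g_0(\deg v)\le\xi N .
\end{equation}
From now on let $\Delta\ge\Delta_0$, so that $g\le g_0$.

\emph{Cutting.} Let $s=\lceil\Delta_0/\xi\rceil$. For each $U$ we select a set $Q$ of its edges for deletion. First take all edges of $U$ at vertices whose degree within $U$ exceeds $\Delta_0$. Then, as long as the remaining forest has a vertex with more than $s$ descendants (itself included), choose a lowest one and take its child edges. Each such step costs weight at most $\Delta_0$. It splits off components that have at most $s$ vertices each and at least $s$ vertices in total. So these steps cost at most $\Delta_0N/s\le\xi N$, and under \eqref{eq:deg} the set $Q$ has weight at most $2\xi N$.

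The components of $U-Q$ are called \emph{pieces}. They have at most $s$ vertices and lie in different components of $T_c-Q$. A piece is \emph{bad} if it has a vertex $v$ with $\lambda_v(T_c-Q)>\theta$. Suppose that \eqref{eq:deg} holds and that at most $\xi N/(s\Delta_0)$ pieces are bad. Using $\lambda_v\le\deg v$, and treating degrees above $\Delta_0$ separately, we get
\[ \sum_{v\in U}(\lambda_v(T_c-Q)-\theta)_+\le2\xi N .\]
Restoring $Q$ changes degrees only in $U$, so by (L2) it adds at most $2\xi N+\xi N$. The total is at most $5\xi N=\zeta N$, as required.

\emph{Few bad pieces.} The \emph{shape} $\Psi$ of a subtree is its isomorphism type as a rooted tree with typed edges and ordered children. We let $Q$ depend on the shape only. Let $\nu(\Psi)$ be the expected number of subtrees of shape $\Psi$. Let $T^\Psi$ arise from $\Psi$ by giving each vertex $\Po(kc)$ further ordinary edges and its missing helper edges, and letting all new vertices reproduce as in $T_c$. Then for every property $\mathcal P$ of a tree with a marked subtree,
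\begin{equation}\label{eq:mecke}
\E\,\#\{U\text{ of shape }\Psi:(T_c,U)\in\mathcal P\}=\nu(\Psi)\Pr[(T^\Psi,\Psi)\in\mathcal P].
\end{equation}
This follows by applying the Poisson identity $\E[\binom PjG(P-j)]=\frac{(kc)^j}{j!}\E G(P)$ at each vertex of $\Psi$.

The components of $T^\Psi-Q$ are independent. The component of a piece $\Pi$ becomes a copy of $T^\Pi$ once its deleted helper edges are replaced by fresh branches. By (L2), the piece is bad with probability at most $\sum_{v\in\Pi}\Pr[\lambda_v(T^\Pi)>\theta]$. The construction of $T^\Pi$ does not depend on which vertex of $\Pi$ is the root. Let $\Pi_v$ be $\Pi$ rooted at $v$, and let $J$ count the subtrees of $T_c$ of shape $\Pi_v$. Then \eqref{eq:mecke} gives
\[ \Pr[\lambda_v(T^\Pi)>\theta]=\E\big[J\cdot\mathbf 1\{\lambda_\circ(T_c)>\theta\}\big]\big/\E J .\]
Since $0<\E J<\infty$, this tends to $0$ by \eqref{eq:root}. There are only finitely many possible pieces. So they are bad independently, each with probability at most some $p(\Delta)$ that tends to $0$.

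By \eqref{eq:mecke}, the expected number of subtrees with more than $\xi N/(s\Delta_0)$ bad pieces is at most $C_0^N\,2^N\,p(\Delta)^{\xi N/(s\Delta_0)}$. For large $\Delta$ this is at most $e^{-AN}$ for all $N$.
\end{proof}

\section{From the Limiting Tree Back to $H_n$}\label{sec:back}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\textbf{Case $c<c^*$.} Fix $c'\in(c,c^*)$, take $\theta$ from Proposition~\ref{prop:tree} for $c'$, and let $\eps=\ell-\theta$. Take $\kappa$, $K$ and $L$ from the definition of tameness, and put
\[ N=\lfloor L/5\rfloor,\qquad C_1=k(4kK+5),\qquad\zeta=\frac\eps{4C_1},\qquad A=1+\frac5\kappa .\]
Let $\Delta$ be given by Proposition~\ref{prop:tree}. Note that $e^{-AN}=O(1/n)$.

Call a vertex $v$ \emph{good} if
\begin{equation}\label{eq:good}
\sum_{u\in W}(\lambda_u(H)-\theta)_+\le\tfrac\eps2|W|
\end{equation}
for every connected set $W\ni v$ of at least $N$ vertices that lies within distance $4N$ of $v$. We claim that $v$ is good with probability $1-O(n^{\sigma-1})$.

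We may assume that the events in (T2) and in Proposition~\ref{prop:tree}(i) occur. Let $T'\subseteq T_{c'}$ be the tree obtained from $B(v,L)$. Given $W$, choose fewer than $|W|$ edges that connect it. Those among them that survive in $T'$ leave $W$ in at most $kK+1$ components. Join each component to $v$ by a path in $T'$ with at most $4N$ edges. This yields a subtree $U\supseteq W$ with $N\le|U|\le C_1|W|$.

Since $4N+R+1\le L$, the loads on $W$ are the same in $H$ and in $B(v,L)$. Deleting an edge changes $g(\deg\cdot)$ at no more than $k$ vertices, by at most $\Delta+k\ell$ each. So by (L2), passing from $B(v,L)$ to $T'$ changes the loads by $O(1)$ in total. Passing from $T'$ to $T_{c'}$ can only increase them. The left side of \eqref{eq:good} is therefore at most $\zeta|U|+O(1)\le\frac\eps4|W|+O(1)$, which proves the claim.

By Markov's inequality and (T1), with probability $1-O(n^{-\sigma})$ all but $n^{2\sigma}$ vertices are good and all degrees are at most $n^\sigma$. Assume this, and let $S$ be a minimal witness with $|S|\ge N$.

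In the connected hypergraph induced by $S$, choose a maximal set of \emph{centres} with pairwise distances greater than $2N$. Assign each vertex of $S$ to its nearest centre, breaking ties by a fixed order of the centres. Each class is connected and lies within distance $2N$ of its centre. It contains all vertices of $S$ within distance $N$ of the centre, so it has at least $N$ vertices. Thus \eqref{eq:good} applies to every class that contains a good vertex. The other classes have total load at most $n^{2\sigma}\cdot n^\sigma$. By (L1),
\[ \eps|S|<\eta(S)-\theta|S|\le\sum_{u\in S}(\lambda_u-\theta)_+\le\tfrac\eps2|S|+n^{3\sigma}. \]
Hence $|S|\le n^{4\sigma}$.

\textbf{Case $c>c^*$.} Take $\eps$ from Proposition~\ref{prop:tree}(ii), and let $c'=c+\eps/4$ and $\bar c=c+w$. For all large $\Delta$ we have $\E\min(\lambda_\circ(T_{c'}),\ell)\le\bar c-\eps/2$. Put $\bar\lambda=\frac1n\sum_v\min(\lambda_v(H),\ell)$. By (T3) with $r=R+1$, together with (L1) and (L2),
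\[ \E\bar\lambda^j=\E\prod_{i=1}^j\min(\lambda_{v_i}(H),\ell)\le(\bar c-\eps/2)^j+o(1) \]
for every fixed $j$. By Markov's inequality, and since $j$ is arbitrary, whp $\bar\lambda<\bar c-\eps/4$.

If there is no witness, then (L1) with $S=\Z_n$ and (L3) with $\theta=\ell$ give
\[ \bar\lambda\ge\bar c-\frac2n\sum_vg(\deg v)-\frac k\Delta .\]
By (T1) the subtracted terms have expectation $O(1/\Delta)$. So the probability that there is no witness is at most $O(1/\Delta)+o(1)$. As $\Delta$ can be arbitrarily large, this probability tends to $0$.
\end{proof}

\section{Local Behaviour of Filters and of Simple Tabulation}\label{sec:tame}

In this section we prove Proposition~\ref{prop:tame}.

\paragraph{The exploration.}
Fix $c'>c$ and a constant $\mu\in(0,1)$, and let $M=n^\mu$. Starting from a fixed number $j$ of roots, we grow a forest by processing the discovered vertices of depth less than $L$ in breadth-first order. To process $u$, we first add the helper edges from $u$ to undiscovered vertices. Then we ask the questions ``is $h_i(x)=u$?'' one at a time, for all $i$ and all objects $x$ not yet \emph{found}.

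After a positive answer, $x$ is found and $e_x$ is revealed. If its other $k-1$ entries are distinct and undiscovered, we add $e_x$ to the forest. We say that $x$ \emph{clashes} if one of these entries is within ring distance $2L$ of a previously discovered vertex or of another of these entries. We abort as soon as more than $M$ vertices are discovered. We also allow questions to be skipped, according to a rule that depends on the history.

\begin{lemma}\label{lem:explore}
Suppose that every question asked has a positive answer with probability at most $(1+o(1))/n$, given any history. Then the trees of the forest can be embedded in $j$ independent copies of $T_{c'}$. If $\kappa$ is small enough in terms of $k$, $c'$ and $\mu$, we abort with probability $O(1/n)$.
\end{lemma}

\begin{proof}
Given the past, the number of positive answers at a vertex is stochastically dominated by $\Bin(km,(1+o(1))/n)$ and hence by $\Po(kc')$. This gives the coupling, one vertex at a time.

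Let $p=2/\mu$, and let $C_p$ be the $L^p$-norm of $2+k\Po(kc')$. By Minkowski's inequality, the size of level $t$ of $T_{c'}$ has $L^p$-norm at most $C_p^t$. For small $\kappa$, the number of vertices up to depth $L$ thus has norm $O(\sqrt M)$. It exceeds $M/j$ with probability $O(M^{-p/2})=O(1/n)$.
\end{proof}

The helper edges of the forest form paths, which we call \emph{runs}. Each run grows from a \emph{seed}, namely a root or a vertex discovered through an ordinary edge. A helper edge at a processed vertex that is missing from the forest joins the ends of two runs whose seeds are within ring distance $2L$.

Now suppose that we do not abort, that no skipped question would have been answered positively, and that the roots have pairwise ring distance above $2L$. The last condition holds whp in (T3) and is void in (T2). Two observations follow.
\begin{enumerate}[(a)]
\item If there is no clash, the trees of the forest are exactly the balls of radius $L$ around the roots.
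\item If $k=2$ and there is one root $v$, the forest is a breadth-first spanning tree of $B(v,L)$. It omits at most two edges per clash: either the clashing edge itself, or the helper edges at the two ends of the run that it seeds.
\end{enumerate}

\paragraph{Diffuse schemes.}
Property (T1) holds because $\deg v$ is dominated by $2w+2\Bin(m,2/n)$. Take $\mu=1/(8\ell+4)$ and skip no questions. Given the history, the edge of an object not yet found is conditioned only on its negative answers. That event has probability at least $1-2M/n$, so Lemma~\ref{lem:explore} applies.

A question produces a clash with conditional probability $O(ML/(nD))$, and there are at most $2mM$ questions. The product of these bounds is $O(M^2L/D)=O(n^{-\mu})$. So whp there is no clash, and (a) gives (T3). The probability of $8\ell+4$ or more clashes is $O(n^{-\mu(8\ell+4)})=O(1/n)$, and (b) gives (T2) with $K=16\ell+8$.

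\paragraph{Simple tabulation.}
A \emph{character} is a pair from $[d]\times\Sigma$. We identify a key with the set of its $d$ characters, and with its indicator vector in $\V=\mathbb F_2^{[d]\times\Sigma}$. Then $h_1,\dots,h_k$ are independent uniformly random linear maps on $\V$. In particular, linearly independent keys have independent uniform edges. We use three facts.
\begin{enumerate}[(F1)]
\item The span of $r$ keys contains at most $r^d$ keys, since at most $r$ characters are available in each position.
\item A non-empty set of distinct keys with sum $0$ has even size, and this size is at least $4$.
\item For fixed $t$ and any $z\in\V$, only $O(m^t)$ tuples in $X^{2t}$ have sum $z$.
\end{enumerate}
For $z=0$, (F3) is the bound $((2t-1)!!)^dm^t$ from \cite{DKRT15}, restated in \cite[Lemma~2]{DKRT16}. In general, let $\chi(y)$ count the $t$-tuples with sum $y$, and use $\sum_y\chi(y)\chi(y+z)\le\sum_y\chi(y)^2$.

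If $\deg v\ge2w+kt^d$, then by (F1) some $h_i$ maps $t$ linearly independent keys to $v$. This has probability at most $kc^t/t!$, which proves (T1).

For a constant $\beta\in(0,1)$, call a character \emph{frequent} if it occurs in more than $n^{1-\beta}$ keys of $X$, and \emph{rare} otherwise. Each position has at most $cn^\beta$ frequent characters. Here we take $\beta=\sigma/(d+1)$ and $\mu=\beta/2$. We skip a question about $x$ if every rare character of $x$ occurs in a key found earlier.

Suppose a question about $x$ is asked. Let $\alpha$ be a rare character of $x$ that occurs in no found key. Condition on the history and on all table entries other than $Z_1[\alpha],\dots,Z_k[\alpha]$. These $k$ entries are constrained only by the negative answers about keys containing $\alpha$. Those answers forbid at most $Mn^{1-\beta}=o(n)$ values for each entry. So $e_x$ takes each value with conditional probability at most $(1+o(1))n^{-k}$.

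Hence Lemma~\ref{lem:explore} applies. Moreover, each of the at most $kmM$ questions produces a clash with probability $O(ML/n^2)$. A clash thus occurs with probability $O(M^2L/n)=O(n^{\sigma-1})$.

It remains to bound the probability that a skipped question would have been answered positively. In that case the balls around the roots contain the edges of a key $x$ and of at most $d$ other keys that together contain all rare characters of $x$. Connect these edges to the roots within a breadth-first forest of the incidence graph of $H$. Let $y_1,\dots,y_s$ be the keys on these paths, in order of distance, so $s\le(d+1)L$.

Each $y_a$ satisfies a condition of the following form: a specified entry of its edge equals a specified root, or a specified entry of an earlier key, shifted by a specified number of helper steps. The \emph{pattern} is this list of conditions, without the identities of the keys. It is described by at most $d+1$ paths of at most $L$ steps, with $O(1)$ options per step, and by their branching points. So there are at most $C^L$ patterns. Fix one. If $y_1,\dots,y_a$ are linearly independent, the first $a$ conditions hold with probability $n^{-a}$.
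\begin{itemize}
\item Suppose $y_1,\dots,y_s$ are independent. One of them consists of frequent characters and characters of the others. There are at most $s\,m^{s-1}(cn^\beta+s)^d$ such tuples, and they contribute at most $C^Ln^{d\beta-1}$.
\item Otherwise let $y_{a+1}$ be the first key in the span of its predecessors. By (F2) it is a sum of at least three of them. Choose which predecessors occur in the sum, and fix all predecessors except three of these. By (F3), there are $O(2^am^{a-3}m^2)$ possibilities for $(y_1,\dots,y_a)$ in total. They contribute at most $C^L/n$.
\end{itemize}
For small $\kappa$ the sum over all patterns is $O(n^{(d+1)\beta-1})=O(n^{\sigma-1})$. Now (a) gives (T2) with $K=0$, as well as (T3). This proves Proposition~\ref{prop:tame}.\qed

\section{Closing the Gap -- Proof of the Main Theorems}\label{sec:gap}

For a minimal witness $S$ we use $t$, $a$ and $Y$ as in \eqref{eq:wit}.

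\subsection{Cuckoo Filters}

\begin{proof}[Proof of Lemma~\ref{lem:smallfilter}]
Let $\rho=1/(20\ell+10)$. Order the segments so that each one after the first is joined to an earlier one by an object of $Y$. Besides these $a-1$ objects, $Y$ contains at least
\[ z=t+(\ell-2)a+2 \]
further objects. This follows from \eqref{eq:wit} in both layouts; recall that $a=t$ for blocks.

We bound the expected number of such configurations. There are at most $2^t$ choices for the lengths of the segments, and $n$ for the location of the first. For each later segment we choose the connecting object, which of its two entries lies in an earlier segment, and the position of its other entry within the new segment. These are at most $2mt$ choices. The first entry lands as required with probability at most $t/n$, and the other entry then determines the new segment. Each further object contributes a factor of at most $m\cdot t^2/(nD)$. Since $a\le t<z$, the expectation is at most
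\begin{equation}\label{eq:first}
n\,2^t(2ct^2)^{a-1}(ct^2/D)^z\le n\,(Ct^4/D)^z .
\end{equation}
At most $z^2$ pairs $(t,a)$ give the same $z$. The terms with $2\ell+1\le z\le4\ell+2$ sum to $O(n/D^{2\ell+1})=o(1)$. So do the terms with larger $z$, because $Ct^4\le\sqrt D$ for $t\le n^\rho$.

If $z\le2\ell$, then either $a=1$ and $t\le\ell$, or $a=t=2$. In the first case $Y$ contains $\ell+1$ objects, and the two buckets of each of them share a cell. This has probability $O(n/D^{2\ell+2})$. In the second case $z=2\ell$. If some $y\in Y$ has $h_1(y)=h_2(y)$, we count it among the $z$ further objects and gain a factor $1/D$ in \eqref{eq:first}, which again gives $o(1)$. Otherwise all objects of $Y$ have the same pair of buckets, and there are at least $2\ell+1$ of them.
\end{proof}

Combining Lemma~\ref{lem:smallfilter} with Propositions~\ref{prop:hall}, \ref{prop:tame} and~\ref{prop:local}, the last with $\sigma=\rho/4$, we obtain:

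\begin{corollary}\label{cor:diffuse}
Consider a $D$-diffuse scheme with $D=\omega(n^{1/(2\ell+1)})$, in either layout. If $c>c^*$, whp there is no placement. If $c<c^*$, whp a placement exists if and only if no $2\ell+1$ objects have the same pair of buckets.
\end{corollary}

\begin{proof}[Proof of Main Theorem A]
By passing to subsequences we may assume that $\Lambda$ converges in $[0,\infty]$.

First let $\psi$ be injective and non-zero. The objects choose independently among $P=nF/2$ equally likely pairs of buckets. The expected number of $(2\ell+1)$-sets of objects with a common pair is
\[ \binom m{2\ell+1}P^{-2\ell}=(1+o(1))\Lambda .\]
If this has a finite limit, then the number of such sets is asymptotically Poisson. This is the classical birthday problem with multiple coincidences; see \cite{AGG}. So there is no such set with probability $e^{-\Lambda}+o(1)$. Also $F=\Omega(n^{1/(2\ell)})$, so Corollary~\ref{cor:diffuse} with $D=F$ gives both claims.

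If $\Lambda\to\infty$, apply the Poisson limit to a subset of the objects for which the expectation tends to an arbitrarily large constant. It follows that whp some $2\ell+1$ objects have only $2\ell$ cells available. This agrees with both claims.

Now let $\psi$ be random. If $F\le n^{2/5}$, then whp $\psi$ is injective and non-zero, and we are done. If $F>n^{2/5}$, then $\Lambda=o(1)$. By a Chernoff bound, whp no offset is taken by more than $Fn^{-1/3}$ fingerprints. By Markov's inequality, whp the offset $0$ is taken by at most $Fn^{-2/3}$ fingerprints. Given such a $\psi$, the scheme is $D$-diffuse with $D=n^{1/3}$. The probability that $2\ell+1$ objects share a pair is then $O(n/D^{2\ell})=o(1)$, and Corollary~\ref{cor:diffuse} finishes the proof.
\end{proof}

\subsection{Simple Tabulation}

\begin{proof}[Proof of Lemma~\ref{lem:smalltab}]
We use the terminology of Section~\ref{sec:tame}, now with the constants
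\[ \beta=\frac1{4d},\qquad r_0=\frac{200}\beta,\qquad\tau=\frac1{2(r_0+1)},\qquad\rho=\frac\tau{4d+3}. \]
Let $\Gamma$ be the set of values $u\oplus v$ for $u,v$ at ring distance at most $n^\rho$. Remove the lowest $\lceil\rho\log_2n\rceil$ bits from $u$ and $v$. The remaining numbers are equal or cyclically consecutive, so their exclusive or has the form $2^j-1$. Hence $|\Gamma|\le n^{2\rho}$.

Except with probability $O(n^{-1/3})$, the following two statements hold, and we only count witnesses in outcomes where they do.
\begin{enumerate}[(E1)]
\item All degrees are at most $n^\rho$.
\item If $y\ne y'$ are keys of $X$ with the same rare characters, then $h_i(y)\oplus h_i(y')\notin\Gamma$ for all $i$.
\end{enumerate}
Indeed, (E1) follows from (T1). In (E2), the sum $y+y'$ is one of at most $(cn^\beta+1)^{2d}=O(\sqrt n)$ non-zero vectors. Each of them is mapped into $\Gamma$ by $h_i$ with probability at most $n^{2\rho-1}$.

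\emph{Constraints.} Let $S$ be a minimal witness with $t\le n^\rho$, and let $r$ be the rank of $Y$ in $\V$. By (E1), $r\le|Y|\le n^{2\rho}$. For a key $y$, the \emph{stub} $y^{(i)}\in\V^k$ has $y$ in component $i$ and $0$ elsewhere. The map
\[ h(z_1,\dots,z_k)=h_1(z_1)\oplus\dots\oplus h_k(z_k) \]
is a uniformly random linear map on $\V^k$. We say that a stub lies in the segment that contains its image.

A \emph{constraint} is the sum of two stubs of keys of $Y$ that lie in the same segment. Its image is in $\Gamma$. Let $\mathcal E$ be the span of the constraints and let $q=\dim\mathcal E$. Then
\begin{equation}\label{eq:ranks}
q\ge r-1\qquad\text{and}\qquad q\ge kr-a .
\end{equation}
For the first bound, map $\V^k$ to $\V$ by adding the components. As $S$ is connected, the image of $\mathcal E$ contains $y+y'$ for all $y,y'\in Y$. For the second, the stubs span a space of dimension $kr$ and fall into at most $a$ classes modulo $\mathcal E$.

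Given a basis of $Y$, there are at most $(kr^d)^2$ candidates for a constraint, by (F1). Linearly independent candidates are mapped into $\Gamma$ independently, and $(kr^d)^2|\Gamma|/n\le n^{\tau-1}$. So for every fixed family $\mathcal F\subseteq X^r$ and every $q_0\ge0$,
\begin{equation}\label{eq:union}
\Pr[\text{there is such an $S$ with $q\ge q_0$ and with a basis of $Y$ in $\mathcal F$}]\le|\mathcal F|\,n^{-(1-\tau)q_0}.
\end{equation}
Here and below, a basis consists of keys of $Y$. We show that either $q$ is large or $\mathcal F$ can be chosen small.

\textbf{Case 1: $r\le r_0$ and $|Y|\le2r$.} By \eqref{eq:wit} and $(k-1)\ell\ge2$ we have $a<2r/\ell\le(k-1)r$. So $q\ge r+1$ by \eqref{eq:ranks}. With $\mathcal F=X^r$, the bound \eqref{eq:union} is $O(n^{-1+\tau(r+1)})=O(n^{-1/2})$.

\textbf{Case 2: $r\le r_0$ and $|Y|>2r$.} We claim that $Y$ has a basis containing either a set of at least five keys whose sum is in $X$, or two disjoint triples whose sums are in $X$.

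If $Y$ contains a minimal dependent set of size at least $6$, remove one of its keys and extend the rest to a basis. This gives the first alternative. Otherwise all minimal dependent sets have size $4$, by (F2). Fix any basis. Each of the more than $r$ other keys of $Y$ is the sum of a triple of basis keys, and these triples are distinct. Two triples cannot share exactly one key. For then the two sums and the four unshared basis keys would be six keys with sum $0$, and by (F2) these form a minimal dependent set. A family of triples that pairwise share two keys either has a common pair or lies within a set of four keys, so it has at most $r$ members. Hence two of the triples are disjoint, which proves the claim.

For the first alternative, fix all basis keys except five of the summands, and apply (F3) to $6$-tuples. For the second, apply (F3) twice to $4$-tuples. Either way there are $O(m^{r-2})$ such bases. With $q_0=r-1$, the bound \eqref{eq:union} is again $O(n^{-1/2})$.

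\medskip
For $r>r_0$, choose a basis $I$ of $Y$ that maximises the sum, over its keys, of the number of rare characters in the key. Call $b\in I$ \emph{solitary} if it has a rare character and shares no rare character with another key of $I$.

\textbf{Case 3: $r>r_0$ and at least $r/10$ keys of $I$ are not solitary.} Join two keys of $I$ if they share a rare character, and list each component of this graph in breadth-first order. Then at least $r/20$ keys either have no rare character or share one with an earlier key. Given its predecessors, each such key has at most
\[ (cn^\beta)^d+dr\,n^{1-\beta}\le n^{1-\beta/2} \]
possible values. So $I$ lies in a fixed family of size at most $C^rn^{r-\beta r/40}$. With $q_0=r-1$ and $\tau\le\beta/400$, the bound \eqref{eq:union} is at most $C^rn^{1+\tau r-\beta r/40}\le n^{1-\beta r/100}$. The sum over $r>r_0$ is $O(1/n)$.

\textbf{Case 4: $r>r_0$ and more than $9r/10$ keys of $I$ are solitary.} Suppose the expansion of $y\in Y$ in the basis $I$ involves a solitary key $b$. The rare characters of $b$ cannot cancel, so they all occur in $y$. Exchanging $b$ for $y$ gives another basis, so by the choice of $I$ the key $y$ has no further rare characters. Thus $y$ has the same rare characters as $b$. In particular, its expansion involves no other solitary key.

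Expand the stubs in the basis $\{b^{(i)}:b\in I,\ i\in[k]\}$, and let $\pi$ be the projection onto the coordinates with $b$ solitary. We have just seen that $\pi$ maps each stub to $0$ or to a unit vector. By (E2), two different stubs in the same segment never map to the same unit vector.

Consider the graph on $0$ and the unit vectors in which the images of stubs from a common segment are adjacent. The dimension of $\pi(\mathcal E)$ is the number of unit vectors minus the number of components that avoid $0$. Such a component contains the images of all stubs of some segment, so it has at least $\ell+1$ vertices by \eqref{eq:wit}. Since $k\ell/(\ell+1)\ge\frac43$,
\[ q\ge\dim\pi(\mathcal E)\ge\frac\ell{\ell+1}\cdot k\cdot\frac{9r}{10}\ge\frac{6r}5 .\]
With $\mathcal F=X^r$, the bound \eqref{eq:union} is at most $n^{-r/10}$. The sum over $r>r_0$ is $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
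The hypergraphs are tame by Proposition~\ref{prop:tame}. For $c>c^*$, Proposition~\ref{prop:local}(ii) gives a witness whp. For $c<c^*$, take $\rho$ from Lemma~\ref{lem:smalltab} and apply Proposition~\ref{prop:local}(i) with $\sigma=\rho/4$. With probability $1-O(n^{-\rho/4})$ there is no minimal witness of any size. Both claims now follow from Proposition~\ref{prop:hall}. None of the estimates depended on $\Sigma$ or $X$.
\end{proof}

\section{Related Schemes}\label{sec:related}

\paragraph{Other filters.}
Corollary~\ref{cor:diffuse} needs neither exclusive or nor that $n$ be a power of two. Eppstein \cite{Epp} suggested drawing the pair of buckets from the edges of an arbitrary simple $F$-regular graph. With blocks this scheme is $F$-diffuse. Schmitz, Zentgraf and Rahmann \cite{SZR} use windows and $h_2(x)=h_1(x)+\psi(f(x))\bmod n$. On a cyclic table this is $F$-diffuse whenever $\psi$ is injective with values in $[\ell,n-\ell]$. In both cases the threshold is $c^*$ as soon as $F=\omega(n^{1/(2\ell)})$. For windows of size $2$ this is the load $0.96499\ldots$ computed in \cite{Wal}.

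\paragraph{Other tabulation schemes.}
Main Theorem B holds for every key set. It therefore extends to every hash function that first maps keys injectively to derived keys of constant length and then applies independent simple tabulation. Mixed tabulation \cite{DKRT15} is an example, with the derived key shared by the $k$ functions.

\section{Conclusion and Outlook}

We showed that the cuckoo filter, and cuckoo hashing with simple tabulation, have the load thresholds of fully random hashing. For the filter this settles the problem posed in \cite{Epp} and pins down the required fingerprint length. Three questions remain.

\paragraph{How likely is failure with tabulation?}
Our exponent is tiny, because Proposition~\ref{prop:local} controls the vertices that are not good by Markov's inequality alone. For standard cuckoo hashing the worst-case failure probability is $\Theta(n^{-1/3})$ \cite{PT}. We do not know the correct exponent for other $k$ and $\ell$.

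\paragraph{Can the two results be combined?}
Main Theorem A assumes that $h_1$ and $f$ are fully random. We expect that a filter still reaches $c^*$ when they are computed by simple tabulation, but we have not proved this.

\paragraph{What about insertion time?}
Implementations insert by a random walk and give up after a fixed number of evictions. It would be good to know whether tameness and the absence of small dense sets are enough to make this walk fast up to the threshold.

\end{document}
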